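\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\mer}{{\mathcal Mer}}
\newcommand{\rat}{{\mathcal Rat}}
\newcommand{\lie}{\operatorname{Lie}}
\newcommand{\qtq}[1]{\quad\mbox{#1}\quad}

\begin{document}

\title[Subvarieties of quotients of flag domains]{Compact subvarieties of\\ quotients of flag domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $D\subset X=G/P$ be a flag domain, for instance a period domain, and let $\Gamma$ be a discrete group acting on it. A basic problem of Hodge theory is to decide which parts of the complex space $\Gamma\backslash D$ are algebraic. Two extreme cases are well understood.
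\begin{itemize}
\item The whole space is usually not algebraic. If $G$ is simple, $D$ is non-classical and $\Gamma$ is infinite and finitely generated, then $\Gamma\backslash D$ has no algebraic structure \cite{grt}. Compact quotients are not K\"ahler \cite{ct14}; see also \cite{liu-shen}. Koll\'ar \cite{kol} proved that every meromorphic function on such a $D$ is rational. So there are no nonconstant automorphic functions once $\Gamma$ is Zariski dense.
\item Images of period maps are algebraic \cite{gri, som, bbt}. The proofs rest on Griffiths transversality and on the curvature inequalities that come with it.
\end{itemize}

There is a lot of room between the two. A non-classical quotient is covered by compact subvarieties that are not horizontal, and the introduction of \cite{grt} draws attention to their geometry. An arbitrary subvariety comes with neither a curvature inequality nor a K\"ahler metric, so the known methods do not reach it.

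We determine the algebraic reduction of every compact subvariety $Y\subset\Gamma\backslash D$ whose monodromy group is semisimple. Its fibers are orbits of a normal subgroup of the monodromy group. Thus {\it continuous symmetry is the only obstruction to algebraicity.} For example, if $G$ is simple and $Y$ has Zariski dense monodromy, then either $Y=\Gamma\backslash D$ or the normalization of $Y$ is projective. No transversality is assumed, and $\Gamma$ need not be a lattice.

Most of the argument has nothing to do with flag domains. It describes the algebraic reduction of any compact complex manifold with an equivariant map to a projective space, for any linear monodromy group; see Theorem~\ref{gen.thm}.

The functions that we construct on $Y$ are not restrictions of functions on $D$. They are rational differential invariants of $Y$. This use of differential invariants goes back to Gromov \cite{gro}, and the closest earlier result is due to Dumitrescu \cite[Thm.~2.1]{dum}: the fibers of the algebraic reduction lie in orbits of the local isometries of any meromorphic rigid geometric structure. The new point is that one may use the invariants of the monodromy group {\it of the fiber.} This identifies the group and turns the inclusion into an equality. Jets and monodromy are combined in a related way in the proof of the Ax--Schanuel theorem \cite{mpt}. The models for our statement are the structure theorems for subvarieties of tori \cite[Sec.~10]{ueno} and of parallelizable manifolds \cite{hw}.

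\begin{defn}\label{main.defn}
Let $G$ be a connected, semisimple, complex algebraic group defined over $\R$. For a subgroup $H\subset G$ defined over $\R$, let $H_{\R}$ denote the identity component of its group of real points. A {\it flag domain} is an open $G_{\R}$-orbit $D$ with compact stabilizers in a projective homogeneous space $X=G/P$. Throughout, $\Gamma\subset G_{\R}$ is a discrete, torsion free subgroup.

Let $Y\subset\Gamma\backslash D$ be an irreducible, compact, analytic subvariety. Pick an irreducible component $\hat Y\subset D$ of its preimage, and let $\Gamma_Y\subset\Gamma$ be the stabilizer of $\hat Y$. The {\it monodromy group} $H(Y)\subset G$ is the identity component of the Zariski closure of $\Gamma_Y$. It is defined over $\R$.

We call $Y$ {\it orbital} if $H(Y)$ is semisimple and $\hat Y$ is an irreducible component of $D\cap\overline{H(Y)\cdot x}$ for some $x\in D$. Points are orbital, and so is $\Gamma\backslash D$ if it is compact and $\Gamma$ is Zariski dense.

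The {\it algebraic reduction} of $Y$ is a meromorphic map $Y\dashrightarrow B$ to a projective manifold such that $\mer(Y)=\rat(B)$. We write $a(Y)=\dim B$, and $Y$ is {\it Moishezon} if $a(Y)=\dim Y$. The phrase {\it very general} means outside a countable union of nowhere dense analytic subsets.
\end{defn}

Here is the main result.

\begin{thm}\label{main.thm}
Let $Y\subset\Gamma\backslash D$ be an irreducible, compact subvariety whose monodromy group $H$ is semisimple. Let $F\subset Y$ be a very general fiber of the algebraic reduction of $Y$. Choose $\hat F\subset\hat Y$ and set $N:=H(F)$.
\smallskip

\noindent (Structure of the algebraic reduction)
\begin{enumerate}
\item $N$ is normal in $H$, the group $N_{\R}$ maps $\hat Y$ to itself, and $\Gamma_Y\cap N_{\R}$ is a cocompact lattice in $N_{\R}$.
\item $F$ is orbital. Thus $a(Y)=\dim Y-\dim (N\cdot x)$ for general $x\in\hat Y$.
\item Every meromorphic map from $F$ to a compact K\"ahler manifold is constant.
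\end{enumerate}
Furthermore, the conditions {\rm (4--8)} below are equivalent. If no simple factor of $H_{\R}$ is locally isomorphic to $\SL_2(\R)$, then they are also equivalent to {\rm (9)}.
\smallskip

\noindent (Algebraicity conditions)
\begin{enumerate}\setcounter{enumi}{3}
\item The normalization of $Y$ is projective.
\item $Y$ is Moishezon.
\item $Y$ is bimeromorphic to a compact K\"ahler manifold.
\end{enumerate}
(Symmetry conditions)
\begin{enumerate}\setcounter{enumi}{6}
\item $N$ is trivial.
\item Every positive dimensional orbital subvariety of $Y$ has a nonconstant meromorphic function.
\item If a noncompact simple factor of $H_{\R}$ maps $\hat Y$ to itself, then its symmetric space $\Sigma$ has an invariant complex structure for which there is a holomorphic map from the normalization of $\hat Y$ to $\Sigma$, equivariant under a finite index subgroup of $\Gamma_Y$.
\end{enumerate}
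\end{thm}

\begin{say}[Comments]
The heart of the theorem is (\ref{main.thm}.2). The implication (\ref{main.thm}.6) $\Rightarrow$ (\ref{main.thm}.4) follows quickly from the known theory of Shafarevich morphisms \cite{zuo, eys, cce}. What is new is the treatment of subvarieties that are not assumed to be K\"ahler.

The group $N$ can often be read off from $\hat Y$. Suppose that no noncompact factor of $H_{\R}$ is of Hermitian type. Then, by (\ref{main.thm}.1) and Proposition~\ref{harm.prop}, the noncompact factors of $N_{\R}$ are exactly the noncompact factors of $H_{\R}$ that map $\hat Y$ to itself.

If $H$ is not semisimple, Theorem~\ref{gen.thm} still shows that $\hat F$ is generically an orbit of a Lie group lying between $[N,N]$ and $N$. We do not claim the other assertions in that case. Nor do we treat noncompact subvarieties, except for those that have a compactification as in Paragraph~\ref{setup.say}.
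\end{say}

\begin{say}[Proving that (\ref{main.thm}.2--3) imply the equivalence of (\ref{main.thm}.5--8)]{\ }

It is clear that (5) $\Rightarrow$ (6). Also (5) $\Rightarrow$ (8), since subvarieties of Moishezon spaces are Moishezon. If (6) holds, then $F$ is bimeromorphic to a K\"ahler manifold, so it is a point by (3). If (8) holds, then $F$ is a point by (2) and (3). In both cases $N$ is trivial. Finally (7) $\Rightarrow$ (5) by the formula in (2). \qed
\end{say}

\subsection*{Open problems}{\ }
\medskip

Theorem~\ref{main.thm} reduces the study of non-algebraic subvarieties with semisimple monodromy to the orbital ones, but it does not classify the latter. In the examples that come to mind, $\hat F$ is a smaller flag domain. We prove only that $N_{\R}$ acts cocompactly on it.

\begin{ques} Let $F$ be orbital with $a(F)=0$. Is $H(F)_{\R}$ transitive on $\hat F$?
\end{ques}

\begin{ques} Do the conditions (\ref{main.thm}.4--8) imply that $Y$ itself is projective?
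\end{ques}

\subsection*{Applications to families with large monodromy}{\ }
\medskip

If $G$ is simple and $H=G$, then $N$ is either trivial or transitive on $X$. This gives the dichotomy mentioned above.

\begin{cor}\label{dense.cor}
Assume that $G$ is simple. Let $Y\subsetneq\Gamma\backslash D$ be an irreducible, compact subvariety such that $\Gamma_Y$ is Zariski dense in $G$. Then the normalization of $Y$ is projective. \qed
\end{cor}

The case $Y=\Gamma\backslash D$ has to be excluded, since by \cite{kol} it has algebraic dimension $0$ whenever $D$ is non-classical.

Unpolarized complex tori and K3 surfaces also have period domains, but the stabilizers are noncompact and the arithmetic quotients are not Hausdorff. Theorem~\ref{gen.thm} applies all the same, and here the exceptional case does not occur.

\begin{cor}\label{k3.cor}
Let $Y$ be a compact, connected, complex manifold that carries a smooth, proper family of complex tori of dimension $g\geq 2$, or of K3 surfaces. Assume that the period map is an immersion at some point, and that the Zariski closure of the monodromy contains $\SL_{2g}$, respectively $\SO_{22}$. Then $Y$ is Moishezon.
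\end{cor}

\section{Invariants along the algebraic reduction}

\begin{say}[Equivariant maps]\label{setup.say}
In this section and the next, $Y$ is any compact, connected, complex manifold. We allow a normal crossing divisor $\Delta\subset Y$, although only the case $\Delta=\emptyset$ is used later. Set $Y^0:=Y\setminus\Delta$ and let $\tilde Y$ be its universal cover. Let $H$ be a linear algebraic group and $\rho:\pi_1(Y^0)\to H$ a homomorphism with Zariski dense image.

An algebraic $H$-module $V$ gives a flat bundle on $Y^0$. Let ${\mathcal V}$ be its Deligne extension to $Y$ \cite{del}. The functor $V\mapsto{\mathcal V}(*\Delta)$ is exact, and it commutes with tensor operations and with restriction to submanifolds transversal to $\Delta$. Single valued flat sections are meromorphic along $\Delta$.

By an {\it equivariant map} we mean a $\rho$-equivariant meromorphic map
$$
\phi:\tilde Y\dashrightarrow\p(V)
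$$
to the space of lines in an $H$-module $V$, such that the corresponding rank 1 subsheaf of ${\mathcal V}|_{Y^0}$ extends to a coherent subsheaf of ${\mathcal V}$. The last condition is vacuous if $\Delta=\emptyset$. The saturation of the extension is a line bundle, which we denote by $L^{-1}\subset{\mathcal V}$.

A {\it fibration} is a surjective holomorphic map $f:Y\to B$ with connected fibers onto a compact manifold. Let $F$ be a general fiber and $F^0:=F\cap Y^0$. Over a dense, Zariski open subset of $B$, the map $Y^0\to B$ is a topological fiber bundle. Therefore the image of $\pi_1(F^0)$ is a normal subgroup of $\pi_1(Y^0)$ that does not depend on $F$. Let
$$
N^+\subset H
$$
be the Zariski closure of $\rho\bigl(\pi_1(F^0)\bigr)$. It is a normal subgroup. We denote its identity component by $N$ and its Lie algebra by $\n$. For $y\in\tilde Y$, let $\tilde F_y$ be the connected component through $y$ of the fiber of $\tilde Y\to B$.

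After blowing up $Y$, we may always assume that its algebraic reduction is a fibration \cite[Sec.~3]{ueno}.
\end{say}

\begin{thm}\label{gen.thm}
Let $f:Y\to B$ be the algebraic reduction and $\phi:\tilde Y\dashrightarrow\p(V)$ an equivariant map. Then, for very general $y\in\tilde Y$, there is a connected, Zariski dense, complex Lie subgroup $N_y\subset N$ such that $\phi$ maps the germ $(\tilde F_y,y)$ onto the germ of the orbit $N_y\cdot\phi(y)$.

The group $N_y$ contains $[N,N]$. In particular, $N_y=N$ if $H$ is semisimple.
\end{thm}

Here $N_y$ need not be closed, and the germ of the orbit means the image of a small neighborhood of the identity. The theorem is the combination of Propositions~\ref{inv.prop} and~\ref{jet.prop}. We start with a standard property of algebraic reductions; cf.\ \cite[Sec.~12]{ueno}.

\begin{lem}\label{sec.lem}
Let $f:Y\to B$ be the algebraic reduction. Let $E$ be a coherent sheaf on $Y$ that is locally free over a dense, Zariski open subset of $B$, and let $F$ be a general fiber. If $e_1,e_2\in H^0(F,E|_F)$ are proportional at every point, then they are linearly dependent over $\C$.
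\end{lem}

Proof. The sheaf $f_*E$ is coherent, hence algebraic, and it commutes with base change over a dense, Zariski open subset of $B$. So there are rational sections $\sigma_1,\dots,\sigma_m$ of $f_*E$ that restrict to a basis of $H^0(F,E|_F)$ for general $F$. They are linearly independent over $\rat(B)=\mer(Y)$. Thus $\sigma_1\wedge\cdots\wedge\sigma_m$ is a generically nonzero meromorphic section of $\wedge^mE$, and it stays nonzero on a general fiber. So evaluation at a general point of $F$ is injective on $H^0(F,E|_F)$. \qed

\begin{cor}\label{gt.cor}
A very general fiber $F$ of the algebraic reduction has no dominant meromorphic map to a positive dimensional variety of general type.
\end{cor}

Proof. Two pluricanonical forms with nonconstant ratio would pull back to pointwise proportional, linearly independent sections of some tensor power of $\Omega^1_F=\Omega^1_{Y/B}|_F$. \qed
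\medskip

An $H$-invariant rational function on the image of an equivariant map descends to $Y$, so it is constant on $F$. The next result says that invariance under the smaller group $N^+$ is enough.

\begin{prop}\label{inv.prop}
Let $f:Y\to B$ be the algebraic reduction. Then every equivariant map $\psi:\tilde Y\dashrightarrow\p(V)$ satisfies
$$
d\psi\bigl(T_y\tilde F_y\bigr)\subset\n\cdot\psi(y)\qtq{for very general $y\in\tilde Y$.}
\eqno{(\ref{inv.prop}.1)}
$$
\end{prop}

Proof. Let $W\subset\p(V)$ be the Zariski closure of the image of $\psi$. It is irreducible and $H$-invariant. By Rosenlicht's theorem \cite{ros}, there are finitely many $N^+$-invariant rational functions on $W$ whose differentials have common kernel $\n\cdot w$ at a general point $w\in W$. It is thus enough to show that, for each such function $r$, the composite $r\circ\psi$ is constant on $\tilde F_y$.

Let $\oplus_mR_m$ be the homogeneous coordinate ring of $W$. Choose $m$ such that
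$$
U:=\{s\in R_m: rs\in R_m\}\neq 0.
$$
This is an $N^+$-submodule of $R_m$. The two maps $U\to R_m$ given by $s\mapsto s$ and $s\mapsto rs$ are $N^+$-invariant elements of $U^*\otimes R_m$.

Since $N^+$ is normal, $H/N^+$ is affine. Therefore the $N^+$-module $U^*$ embeds in a finite dimensional $H$-module $M$ \cite{bhm}. We obtain $N^+$-invariant vectors
$$
s_1,s_2\in M\otimes R_m.
$$
View them as $M$-valued forms on $W$. Then $s_1\neq0$ and $s_2=rs_1$.

The flat bundle attached to $M\otimes R_m$ is defined on all of $Y^0$. The vectors $s_i$ are fixed by $\pi_1(F^0)$, so they give single valued flat sections of it over $F^0$. Evaluating forms along $\psi$ gives a map ${\mathcal R}_m(*\Delta)\to L^m(*\Delta)$. We thus get sections
$$
e_1,e_2\in H^0\bigl(F,{\mathcal M}\otimes L^m(c\Delta)|_F\bigr)
$$
for some $c$. If $F$ is very general, then $e_1\neq0$ and $e_2=(r\circ\psi)\,e_1$. By Lemma~\ref{sec.lem}, $r\circ\psi$ is constant on $\tilde F_y$. \qed

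\section{Jets and orbits}

Applied to $\phi$ itself, (\ref{inv.prop}.1) says that $\phi(\tilde F_y)$ is generically contained in an $N$-orbit. We now apply it to the jets of $\phi(\tilde F_y)$, and this forces $\phi(\tilde F_y)$ to be homogeneous.

\begin{prop}\label{jet.prop}
Let $f:Y\to B$ be any fibration such that {\rm (\ref{inv.prop}.1)} holds for all equivariant maps $\psi$. Then the conclusion of Theorem~\ref{gen.thm} holds for $f$.
\end{prop}

Proof. Let $e$ be the generic rank of $\phi$ along the fibers. For general $y$, the map $\phi$ sends $(\tilde F_y,y)$ submersively onto a smooth, $e$-dimensional germ $Z_y$ at $x:=\phi(y)$. For $k\geq1$ set
$$
I_k(y):=\bigl\{s\in S^kV^*: s|_{Z_y}\in\m_x^{k+1}\bigr\}.
$$
This subspace has codimension $\binom{e+k}{k}$. If $\sigma$ is a local generator of $L^{-1}$, then $I_k$ is the annihilator of the covariant derivatives of $\sigma^k$, of order $\leq k$, in the directions of the fibers of $f$. These derivatives are meromorphic, along $\Delta$ as well. Hence
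$$
\psi_k:=(\phi,I_k):\tilde Y\dashrightarrow\p(V)\times\operatorname{Grass}(S^kV^*)
$$
is an equivariant map, after the Pl\"ucker and Segre embeddings. Fix a very general $y$, so that (\ref{inv.prop}.1) holds at $y$ for every $\psi_k$, and write $Z:=Z_y$. We view the elements of $\n$ as vector fields on $\p(V)$.
\medskip

{\it Claim} \ref{jet.prop}.1. Let $v\in T_y\tilde F_y$ and $\xi\in\n$ satisfy $d\psi_k(v)=\xi\cdot\psi_k(y)$. Then $\xi(x)=d\phi(v)$, and the normal component of $\xi$ along $Z$ vanishes at $x$ to order $\geq k$.
\medskip

The first assertion is the first component of the assumption. For the second, choose affine coordinates $(z,w)$ centered at $x$ such that $Z$ is a graph $w=g(z)$. Identify $S^kV^*$ with the polynomials of degree $\leq k$. Fix an index $j$, and let $s\in I_k(y)$ be $w_j$ minus the degree $k$ Taylor polynomial of $g_j$.

Take a holomorphic arc $y_t$ in $\tilde F_y$ with $y_0=y$ and velocity $v$. Extend $s$ to a holomorphic family $s_t\in I_k(y_t)$, and let $\dot s$ be its derivative at $t=0$. The second component of the assumption says that
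$$
\dot s-\xi\cdot s\in I_k(y).
$$
Since $s_t|_Z$ vanishes to order $k+1$ at the moving point $\phi(y_t)$, we have $\dot s|_Z\in\m_x^k$. Up to a multiple of $s$, the polynomial $\xi\cdot s$ equals $-\partial_\xi s$. Therefore $(\partial_\xi s)|_Z\in\m_x^k$. Finally, $s$ and $w_j-g_j(z)$ differ by terms of order $\geq k+1$, so
$$
\partial_\xi\bigl(w_j-g_j(z)\bigr)|_Z\in\m_x^k.
$$
This proves the claim.
\medskip

Let $\n_y\subset\n$ be the subalgebra of those vector fields that are tangent to $Z$, and $N_y\subset N$ the corresponding connected Lie subgroup. As $\n$ is finite dimensional, we can fix $k$ such that every $\xi\in\n$ whose normal component vanishes to order $\geq k$ lies in $\n_y$. Set $q:=\psi_k(y)$.

By (\ref{inv.prop}.1) and the claim, $\n_y\cdot x=T_xZ$. Thus $Z$ is the germ of the orbit $N_y\cdot x$. The case $v=0$ of the claim shows that
$$
\{\xi\in\n:\xi\cdot q=0\}\subset\n_y.
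\eqno{(\ref{jet.prop}.2)}
$$

It remains to see that the Zariski closure $\bar N_y$ of $N_y$ is $N$. For $y'\in\tilde F_y$ near $y$, the value $\psi_k(y')$ depends only on the germ of $Z$ at $\phi(y')$. So if $n\in N_y$ is near the identity and $\phi(y')=nx$, then $\psi_k(y')=nq$. It follows that $\psi_k(\tilde F_y)$ and $\bar N_y\cdot q$ have the same Zariski closure. This closure is invariant under $\pi_1(F^0)$, hence under $N$. Therefore
$$
\n\cdot q=\lie(\bar N_y)\cdot q.
$$
Together with (\ref{jet.prop}.2), this gives $\bar N_y=N$. By Chevalley's theorem \cite[II.7.9]{bor}, $[\n,\n]=[\n_y,\n_y]\subset\n_y$. If $H$ is semisimple then so is its normal subgroup $N$, and so $N_y=N$. \qed
\medskip

Without semisimplicity, $N_y$ can be smaller than $N$.

\begin{exmp} Let $Y$ be a positive dimensional complex torus with $a(Y)=0$, and $z$ a nonzero linear function on its universal cover. The map $\phi=(z,e^z)$ is equivariant for the translation action of $N={\mathbb G}_a\times{\mathbb G}_m$ on itself. Here $N_y$ is the graph of the exponential function.
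\end{exmp}

\section{Proof of the structure statements}

\begin{say}[A smooth model]\label{model.say}
We return to the setting of Theorem~\ref{main.thm}. The map $\Gamma_Y\backslash\hat Y\to Y$ is finite and bimeromorphic. Since $\hat Y$ is irreducible, $\Gamma_Y$ is a quotient of the fundamental group of a resolution of $Y$. So it is finitely generated.

Hence there is a normal subgroup $\Lambda\subset\Gamma_Y$ of finite index that lies in $H_{\R}$ and is {\it neat} \cite[6.11]{rag}. That is, the eigenvalues of each of its elements generate a torsion free subgroup of $\C^*$. Neatness passes to subgroups and to images under algebraic homomorphisms. In particular these images are torsion free, and every subgroup of $\Lambda$ has connected Zariski closure.

Choose proper modifications
$$
Y'\stackrel{p}{\longrightarrow}Y_1\longrightarrow\Lambda\backslash\hat Y
$$
such that $Y'$ and $Y_1$ are smooth, the second map is an isomorphism over the smooth locus, and the algebraic reduction $f:Y'\to B$ is a fibration. Let $\hat Y'\to\hat Y_1\to\hat Y$ be the induced $\Lambda$-covers. We get a surjection $\rho:\pi_1(Y')\to\Lambda$ and a proper, generically finite, equivariant map $\phi:\hat Y'\to D$. We embed $X$ equivariantly in some $\p(V)$.

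Let $F'$ be a very general fiber of $f$. Since $\mer(Y')$ is a finite extension of $\mer(Y)$, the image of $F'$ in $Y$ is a very general fiber $F$ of the algebraic reduction of $Y$. A connected component $\hat F'\subset\hat Y'$ of the preimage of $F'$ maps onto $\hat F$. Its stabilizer $\Lambda_F:=\rho\bigl(\pi_1(F')\bigr)$ acts cocompactly on $\hat F$, so it has finite index in $\Gamma_F$. Thus $H(F)$ is the Zariski closure of $\Lambda_F$, and the groups called $N$ in Theorem~\ref{main.thm} and in Paragraph~\ref{setup.say} agree. In particular $N$ is normal in $H$, hence semisimple.
\end{say}

\begin{say}[Proof of (\ref{main.thm}.1--2)]\label{orb.say}
By Theorem~\ref{gen.thm}, the germ of $\hat F$ at a very general point $x$ is the germ of $N\cdot x$. As $\hat F$ is irreducible, it is an irreducible component of $D\cap\overline{N\cdot x}$. This proves (\ref{main.thm}.2).

The connected group $N_{\R}$ acts on $D\cap\overline{N\cdot x}$, so it maps $\hat F$ to itself. The subsets $\hat F$ so obtained are dense in $\hat Y$. Hence $N_{\R}$ maps $\hat Y$ to itself.

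The group $\Lambda_0:=\Lambda_F\cap N_{\R}$ has finite index in $\Lambda_F$. So $\hat F=\Lambda_0\cdot K$ for some compact set $K\subset\hat F$. For $n\in N_{\R}$ we have $nx\in\hat F$, and therefore
$$
N_{\R}=\Lambda_0\cdot\{n\in N_{\R}: nx\in K\}.
$$
The second factor is compact, since $G_{\R}$ acts properly on $D$. Thus $\Lambda_0$ is cocompact in $N_{\R}$, and so is the discrete group $\Gamma_Y\cap N_{\R}\supset\Lambda_0$. \qed
\end{say}

For the remaining assertions we need two facts about representations of fundamental groups. The first is well known.

\begin{lem}\label{fact.lem}
Let $g:M\to T$ be a fibration of compact manifolds, and $\tau$ a homomorphism from $\pi_1(M)$ to a torsion free group. If $\tau$ is trivial on the fundamental group of a general fiber, then it factors through $\pi_1(T)$.
\end{lem}

Proof. Let $T^0\subset T$ be the locus over which $g$ is smooth. Then $\tau$ induces a homomorphism from $\pi_1(T^0)$. The kernel of $\pi_1(T^0)\to\pi_1(T)$ is normally generated by small loops around the divisorial components of $T\setminus T^0$. Take a small disc in $M$ whose center lies over a general point of such a component, and whose other points lie over $T^0$. Its boundary is contractible in $M$ and maps to a nonzero power of the loop. Since the target of $\tau$ is torsion free, the loop has trivial image. \qed

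\begin{say}[Shafarevich morphisms]\label{shaf.say}
The second fact is \cite[Thm.~1]{cce}, which builds on \cite{zuo, eys}. Let $T$ be a compact K\"ahler manifold and $\tau$ a representation of $\pi_1(T)$ whose image is torsion free and Zariski dense in a semisimple group. Then there is a surjective morphism $T\to\operatorname{Sh}_\tau(T)$ onto a normal, projective variety of general type with the following property. A connected, compact complex space $Z\to T$ is mapped to a point iff $\tau\bigl(\pi_1(Z)\bigr)$ is finite.
\end{say}

\begin{say}[Proof of (\ref{main.thm}.3)]\label{kah.say}
We prove the assertion for $F'$, which implies it for $F$. Suppose that it fails. Take the Stein factorization of a nonconstant map and resolve singularities. After blowing up $F'$, we get a fibration $g:F'\to T$ onto a K\"ahler manifold of positive dimension. Let $E$ be a general fiber, and $N_E$ the Zariski closure of $\rho\bigl(\pi_1(E)\bigr)$. It is normal in $N$.

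First we show that $N_E=N$. Otherwise, by Lemma~\ref{fact.lem}, we get a representation $\tau:\pi_1(T)\to N/N_E$ whose image is infinite, torsion free and Zariski dense. Then $\operatorname{Sh}_\tau(T)$ is a positive dimensional variety of general type dominated by $F'$. This contradicts Corollary~\ref{gt.cor}.

Next assume that (\ref{inv.prop}.1) holds for the fibration $g$ and for all equivariant maps on the universal cover of $F'$. By Proposition~\ref{jet.prop}, $\phi$ maps the germ of $E$ at a very general point onto the germ of an $N$-orbit. By Paragraph~\ref{orb.say}, this orbit has dimension $\dim F'$. So $\dim E=\dim F'$, a contradiction.

If $a(F')>0$, we may take $g$ to be the algebraic reduction of $F'$, and then the assumption holds by Proposition~\ref{inv.prop}. Hence $a(F')=0$. Now Proposition~\ref{inv.prop}, applied to the constant map of $F'$, says that $d\psi$ sends the whole tangent space into $\n\cdot\psi$. Since $N_E=N$, the assumption therefore holds for every $g$. \qed
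\end{say}

\section{Projectivity and harmonic maps}

It is clear that (\ref{main.thm}.4) $\Rightarrow$ (\ref{main.thm}.5). We prove the converse, and then deal with (\ref{main.thm}.9). The notation is as in Paragraph~\ref{model.say}.

\begin{say}[Proof of (\ref{main.thm}.5) $\Rightarrow$ (\ref{main.thm}.4)]
We may choose $Y'$ to be projective. Let $Y^n$ be the normalization of $\Lambda\backslash\hat Y$. The fibers of $Y'\to Y^n$ are connected and have trivial monodromy. Thus the morphism of Paragraph~\ref{shaf.say} descends to
$$
\pi:Y^n\to\operatorname{Sh}_\rho(Y').
$$
Let $A$ be the anticanonical bundle of $\Gamma\backslash D$. We claim that its pull-back to $Y^n$ is $\pi$-ample.

Let $Z$ be an irreducible component of a fiber of $\pi$, and $\bar Z$ its image in $\Gamma\backslash D$. Let $Z'$ be a resolution of an irreducible subvariety of $Y'$ that maps onto $Z$. The monodromy of $Z'$ is finite, hence trivial. So $Z'\to\Gamma\backslash D$ lifts to $D$, and the image of the lift is a compact subvariety $Z^*\subset X$. The map $Z^*\to\bar Z$ is finite and surjective, and the pull-back of $A$ is the ample line bundle $K_X^{-1}|_{Z^*}$. Therefore $A$ is ample on $\bar Z$, and hence on $Z$. This proves the claim.

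So $Y^n$ is projective. The normalization of $Y$ is its quotient by the finite group $\Gamma_Y/\Lambda$, and is projective too. \qed
\end{say}

The following proposition contains the implication (\ref{main.thm}.7) $\Rightarrow$ (\ref{main.thm}.9). The use of harmonic maps follows \cite{ct89, ct14}.

\begin{prop}\label{harm.prop}
Let $S$ be a noncompact simple factor of $H_{\R}$ that maps $\hat Y$ to itself and is not contained in $N$. Then its symmetric space $\Sigma$ is Hermitian. If $\Sigma$ is not the hyperbolic plane, then, for one of its invariant complex structures, there is a $\Lambda$-equivariant holomorphic map from the normalization of $\hat Y$ to $\Sigma$.
\end{prop}

Proof. The projection of $\Lambda$ to the adjoint group of $S$ has torsion free, Zariski dense image, and it kills $\Lambda_F$. By Lemma~\ref{fact.lem}, it gives a representation of $\pi_1(B)$. By \cite{cor}, there is an equivariant harmonic map $h_B:\tilde B\to\Sigma$, where we use a real analytic K\"ahler metric on $B$. It induces a $\Lambda$-equivariant map $h:\hat Y'\to\Sigma$.
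\medskip

{\it Claim} \ref{harm.prop}.1. The map $h$ is surjective.
\medskip

The symmetric space of $H_{\R}$ is a totally geodesic subspace of the symmetric space of $G_{\R}$. Map $D$ to the latter, apply the nearest point projection, and then project to the factor $\Sigma$. We get a continuous, $H_{\R}$-equivariant map $D\to\Sigma$. Let $r_1:\hat Y_1\to\Sigma$ and $r:\hat Y'\to\Sigma$ be the induced maps.

The map $r_1$ has a continuous section. Indeed, pick a smooth point $x\in\hat Y$, and let ${\mathfrak k}+{\mathfrak p}$ be the Cartan decomposition of $\lie(S)$ at $r_1(x)$. Since $S$ acts on the smooth locus of $\hat Y$, a section is given by
$$
\exp(\xi)\cdot r_1(x)\mapsto\exp(\xi)\cdot x\qtq{for $\xi\in{\mathfrak p}$.}
$$

Since $Y'$ is compact, the distance between $h$ and $r$ is bounded by some constant $c$. Suppose that $h$ misses a point $o\in\Sigma$, and let $K$ be the closed ball of radius $c$ around $o$. Set $d:=\dim_{\R}\Sigma$, and let $u$ be a generator of
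$$
H^d(\Sigma,\Sigma\setminus\{o\};\R)\cong H^d(\Sigma,\Sigma\setminus K;\R).
$$
Because of the section, $r_1^*u$ is nonzero in $H^d\bigl(\hat Y_1,\hat Y_1\setminus r_1^{-1}(K);\R\bigr)$. The map $\hat Y'\to\hat Y_1$ is a proper map of degree 1 between oriented manifolds, so it is injective on cohomology with closed supports. Hence
$$
0\neq r^*u\in H^d\bigl(\hat Y',\hat Y'\setminus r^{-1}(K);\R\bigr).
$$
On the other hand, if $r(y)\notin K$, then the geodesic from $r(y)$ to $h(y)$ avoids $o$. So $r$ and $h$ are homotopic as maps of pairs
$$
\bigl(\hat Y',\hat Y'\setminus r^{-1}(K)\bigr)\to\bigl(\Sigma,\Sigma\setminus\{o\}\bigr),
$$
and $r^*u=h^*u=0$. This contradiction proves the claim.
\medskip

By Sard's theorem, $h_B$ is a submersion on a nonempty open set. By \cite{sam}, $dh_B(T^{1,0})$ is an abelian subspace of ${\mathfrak p}_{\C}$, and on this open set it has dimension $\geq d/2$. By \cite[Secs.~3--4]{ct89}, such a subspace exists only if $\Sigma$ is Hermitian. Moreover, unless $\Sigma$ is the hyperbolic plane, it is the $(1,0)$-space of an invariant complex structure. In that case $h_B$ is holomorphic on an open set, hence everywhere by real analyticity. Since $\Sigma$ is a bounded domain, $h$ is then constant on connected, compact analytic subsets. So it descends to the normalization of $\hat Y$. \qed

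\begin{say}[Proof of (\ref{main.thm}.9) $\Rightarrow$ (\ref{main.thm}.7)]
We may choose $\Lambda$ so that the maps in (\ref{main.thm}.9) are $\Lambda$-equivariant. Suppose that $N$ is nontrivial, so $\Lambda_F$ is infinite. By (\ref{main.thm}.1), all noncompact factors of $N_{\R}$ map $\hat Y$ to itself. So the symmetric space $\Sigma_N$ of $N_{\R}$ is a bounded symmetric domain, and there is an equivariant holomorphic map $\hat F'\to\Sigma_N$.

By Paragraph~\ref{orb.say}, $\Lambda_F$ acts properly, freely and cocompactly on $\Sigma_N$. The quotient is a projective manifold, and the induced map $F'\to\Lambda_F\backslash\Sigma_N$ is nonconstant since it is surjective on fundamental groups. This contradicts Paragraph~\ref{kah.say}. \qed
\end{say}

All parts of Theorem~\ref{main.thm} are now proved.

\section{Families of tori and of K3 surfaces}

\begin{say}[Proof of Corollary~\ref{k3.cor}]
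The period map $\phi:\tilde Y\to X$ takes values in $X=\operatorname{Grass}(g,2g)$, respectively in a smooth quadric $X$ of dimension 20. The identity component of $H$ is simple and acts transitively on $X$. If $N$ is trivial, then Theorem~\ref{gen.thm} shows that $Y$ is Moishezon. Otherwise it shows that $\dim Y=\dim X$. We exclude this case with the help of a characteristic number.

Let $L$ be the line bundle of holomorphic forms of top degree on the fibers of the family. It has the Hermitian metric $\|\alpha\|^2=\bigl|\int\alpha\wedge\bar\alpha\bigr|$. Its curvature is the pull-back of an invariant real $(1,1)$-form $\omega$ on the period domain, and $\omega$ is nondegenerate. For tori, a local potential in the matrix coordinates $A=(a_{ij})$ is
$$
\log\bigl|\det(1-\bar AA)\bigr|=-\textstyle{\sum_{i,j}}\,a_{ij}\bar a_{ji}+(\mbox{higher order terms}).
$$
For K3 surfaces, $\omega$ is, up to a scalar, the intersection form on $H^{1,1}$. Thus $\omega^{\dim X}$ is a volume form of constant sign on each component of the period domain. Since $\phi$ is holomorphic and generically \'etale, we get
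$$
\int_Yc_1(L)^{\dim X}\neq0.
$$

For tori, $L=\det E$, where $E$ is the Hodge bundle. As $E\oplus\bar E$ is flat, $c(E)c(E^*)=1$ in real cohomology. These relations have degrees $2,4,\dots,2g$ and form a regular sequence in $\R[c_1,\dots,c_g]$. So the quotient ring vanishes above degree $g(g+1)/2$. For $g\geq2$ this is less than $g^2=\dim X$, a contradiction.

For K3 surfaces, the flat bundle with fibers $H^2(\,\cdot\,,\R)$ has signature $(3,19)$. It is the sum of the real plane bundle underlying $L$, a real line bundle, and a negative definite bundle $V_-$ of rank 19. Therefore the total real Pontryagin class of $V_-$ is $\bigl(1+c_1(L)^2\bigr)^{-1}$. Since $V_-$ has rank less than 20, we obtain $c_1(L)^{20}=p_{10}(V_-)=0$. This is again a contradiction. \qed
\end{say}

\begin{thebibliography}{BHM63}

\bibitem[BBT23]{bbt} B.~Bakker, Y.~Brunebarbe, and J.~Tsimerman, \emph{o-minimal GAGA and a conjecture of Griffiths}, Invent. Math. \textbf{232} (2023), 163--228.

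\bibitem[BHM63]{bhm} A.~Bia{\l}ynicki-Birula, G.~Hochschild, and G.~D. Mostow, \emph{Extensions of representations of algebraic linear groups}, Amer. J. Math. \textbf{85} (1963), 131--144.

\bibitem[Bor91]{bor} A.~Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.

\bibitem[CCE15]{cce} F.~Campana, B.~Claudon, and P.~Eyssidieux, \emph{Repr\'esentations lin\'eaires des groupes k\"ahl\'eriens: factorisations et conjecture de Shafarevich lin\'eaire}, Compos. Math. \textbf{151} (2015), 351--376.

\bibitem[Cor88]{cor} K.~Corlette, \emph{Flat $G$-bundles with canonical metrics}, J. Differential Geom. \textbf{28} (1988), 361--382.

\bibitem[CT89]{ct89} J.~A. Carlson and D.~Toledo, \emph{Harmonic mappings of K\"ahler manifolds to locally symmetric spaces}, Publ. Math. IH\'ES \textbf{69} (1989), 173--201.

\bibitem[CT14]{ct14} J.~A. Carlson and D.~Toledo, \emph{Compact quotients of non-classical domains are not K\"ahler}, Contemp. Math., vol. 608, Amer. Math. Soc., 2014.

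\bibitem[Del70]{del} P.~Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math., vol. 163, Springer, 1970.

\bibitem[Dum11]{dum} S.~Dumitrescu, \emph{Meromorphic almost rigid geometric structures}, Geometry, rigidity, and group actions, Univ. Chicago Press, 2011; arXiv:0805.4506.

\bibitem[Eys04]{eys} P.~Eyssidieux, \emph{Sur la convexit\'e holomorphe des rev\^etements lin\'eaires r\'eductifs d'une vari\'et\'e projective alg\'ebrique complexe}, Invent. Math. \textbf{156} (2004), 503--564.

\bibitem[Gri70]{gri} P.~Griffiths, \emph{Periods of integrals on algebraic manifolds, III}, Publ. Math. IH\'ES \textbf{38} (1970), 125--180.

\bibitem[Gro88]{gro} M.~Gromov, \emph{Rigid transformations groups}, G\'eom\'etrie diff\'erentielle (Paris, 1986), Hermann, 1988, pp.~65--139.

\bibitem[GRT14]{grt} P.~Griffiths, C.~Robles, and D.~Toledo, \emph{Quotients of non-classical flag domains are not algebraic}, Algebr. Geom. \textbf{1} (2014), 1--13.

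\bibitem[HW93]{hw} A.~T. Huckleberry and J.~Winkelmann, \emph{Subvarieties of parallelizable manifolds}, Math. Ann. \textbf{295} (1993).

\bibitem[Kol15]{kol} J.~Koll\'ar, \emph{Neighborhoods of subvarieties in homogeneous spaces}, Contemp. Math., vol. 647, Amer. Math. Soc., 2015.

\bibitem[LS24]{liu-shen} K.~Liu and Y.~Shen, \emph{Vanishing theorems and geometric structures on non-classical flag domains}, arXiv:2405.16536.

\bibitem[MPT19]{mpt} N.~Mok, J.~Pila, and J.~Tsimerman, \emph{Ax--Schanuel for Shimura varieties}, Ann. of Math. \textbf{189} (2019), 945--978.

\bibitem[Rag72]{rag} M.~S. Raghunathan, \emph{Discrete subgroups of Lie groups}, Springer, 1972.

\bibitem[Ros56]{ros} M.~Rosenlicht, \emph{Some basic theorems on algebraic groups}, Amer. J. Math. \textbf{78} (1956), 401--443.

\bibitem[Sam86]{sam} J.~H. Sampson, \emph{Applications of harmonic maps to K\"ahler geometry}, Contemp. Math., vol.~49, Amer. Math. Soc., 1986, pp.~125--134.

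\bibitem[Som78]{som} A.~J. Sommese, \emph{On the rationality of the period mapping}, Ann. Scuola Norm. Sup. Pisa \textbf{5} (1978), 683--717.

\bibitem[Uen75]{ueno} K.~Ueno, \emph{Classification theory of algebraic varieties and compact complex spaces}, Lecture Notes in Math., vol. 439, Springer, 1975.

\bibitem[Zuo96]{zuo} K.~Zuo, \emph{Kodaira dimension and Chern hyperbolicity of the Shafarevich maps for representations of $\pi_1$ of compact K\"ahler manifolds}, J. Reine Angew. Math. \textbf{472} (1996), 139--156.

\end{thebibliography}

\end{document}
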